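\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\rp}{\mathbb{RP}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corr}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exam}[thm]{Example}

\begin{document}

\title{Unitary matrix extension and $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A column $v$ of $n$ Laurent polynomials in $d$ variables is a {\em unit vector} if it has length one at every point of the torus. The unitary extension problem of wavelet theory asks whether $v$ is a column of a Laurent polynomial matrix that is unitary on the torus. This is so when $d=1$ or $n=2$. We prove that it fails for every $n\geq 4$, even or odd, once $d\geq 2n-2$. For even $n\geq 6$ the counterexample has real coefficients. The obstruction is a torsion class in the $K$-theory of a real projective space. As an application, we obtain compactly supported orthonormal scaling functions that have no compactly supported orthonormal wavelets.
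\end{abstract}
\maketitle

\section{Introduction}

Compactly supported wavelets are well understood in one variable. One finds a low-pass filter, and then obtains the high-pass filters by completing a column of trigonometric polynomials to a unitary matrix. This last step is always possible (Lawton, Lee and Shen [LLS]). In several variables the completion to an {\em invertible} matrix is supplied by the theorems of Suslin [Su] and Swan [Sw], which are now standard tools for filter banks (Park [Pk]). Whether a {\em unitary} completion exists is a long-standing question; see for instance Skopina [Sk] and Packer and Rieffel [PR].

Let $\ff$ be $\rr$ or $\cc$, and let $R=\ff[z_1^{\pm1},\dots,z_d^{\pm1}]$. The involution $*$ of $R$ conjugates the coefficients and inverts the variables, so it is complex conjugation on the torus $T=\{|z_1|=\dots=|z_d|=1\}$. On matrices it also transposes. A column $v\in R^n$ is a {\em unit vector} if $v^*v=1$. It is {\em extendable} if it is the first column of a square matrix $U$ of complex Laurent polynomials with $U^*U=I$. Two positive cases are familiar.

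\begin{exam}
If $n$ is even, then $(-v_2^*,\ v_1^*,\ -v_4^*,\ v_3^*,\dots)$ is a unit vector orthogonal to $v=(v_1,\dots,v_n)$. So a second column always exists, and every unit vector of length $2$ is extendable.
\end{exam}

\begin{exam}
If the first entry of $v$ is zero and $e_0$ is the first basis vector, then $I-(v-e_0)(v-e_0)^*$ is a unitary extension of $v$. So every unit vector becomes extendable when a zero is added to it (cf. [Sk]).
\end{exam}

For continuous functions there are topological obstructions to extension, as shown in [PR]. They vanish for polynomials, since the Gram--Schmidt process turns an invertible polynomial completion into a smooth unitary one. On the algebraic side, Parimala [Pa] found positive definite unimodular quadratic forms over $\rr[x,y]$ with no orthonormal basis. But a unit vector over $\rr[x,y]$ is constant, so these forms are not complements of unit vectors.

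Here we construct a non-extendable unit vector for every $n\geq4$ and $d\geq 2n-2$, with real coefficients when $n\geq 6$ is even (Theorem 4.5). The smallest example has four entries and six variables. The proof compares two kinds of homotopy. Suitable spaces of polynomial maps are highly connected, so any two of their points fixed by $*$ are joined by an equivariant sphere. On the torus such a sphere produces a class in the $K$-theory of a real projective space, and an extension would force this class to vanish. Section 5 gives the consequence for wavelets. We do not treat $n=3$, and we do not claim that $2n-2$ is the least possible number of variables.

\section{Preliminaries}

We first collect the algebraic results to be used, and derive two lemmas. For a commutative ring $B$ with involution, $U_n(B)$ is the group of $n\times n$ matrices with $U^*U=I$, and $SU_n(B)$ is its subgroup of determinant one. The standard basis is $e_0,\dots,e_{n-1}$. An {\em elementary} matrix is one of the form $I+rE_{ij}$ with $i\neq j$. We write $B[\Delta^\bullet]$ for the simplicial ring with
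\[B[\Delta^p]=B[s_0,\dots,s_p]/(s_0+\dots+s_p-1),\qquad s_i^*=s_i.\]

\begin{thm}
(a) {\em ([Su], [Sw])} Finitely generated projective modules over $\cc[s_1,\dots,s_p][z_1^{\pm1},\dots,z_d^{\pm1}]$ are free.

(b) {\em ([Su]; see also [Gu, Theorem 1.1])} If $B$ is Noetherian and $r\geq\max(3,\dim B+2)$, then the group generated by the elementary matrices acts transitively on the unimodular columns of length $r$ over $B[z_1^{\pm1},\dots,z_d^{\pm1}]$.

(c) {\em (Gersten, Quillen; see [We, IV.11 and V.6])} If $B$ is regular, then $\pi_jGL(B[\Delta^\bullet])=K_{j+1}(B)$ for $j\geq0$. Moreover $K_i(B)=0$ for $i<0$, and the kernel of the map $K_i(B[z^{\pm1}])\to K_i(B)$ given by $z=1$ is naturally $K_{i-1}(B)$.
\end{thm}

The loci $z_j=1$ are called {\em faces}. An invertible matrix is {\em based} if it equals $I$ on every face. Any invertible matrix is made based by the successive replacements
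\begin{equation*}
A\longmapsto A\,(A|_{z_j=1})^{-1},\qquad j=1,\dots,d.\tag{2.1}
\end{equation*}
When $\ff=\rr$, a continuous matrix function on $T$ is {\em admissible} if $G(\bar z)=\overline{G(z)}$. When $\ff=\cc$ there is no condition. Let $\mathfrak g$ be the space of traceless $n\times n$ matrices $Y$ over $R$ with $Y^*=-Y$.

\begin{lem}
(a) Every $Y\in\mathfrak g$ equals $C'(0)$ for a curve $C(\theta)$ in $SU_n(R)$, rational in $\theta$, with $C(0)=I$. If $Y$ vanishes on the faces, the curve can be taken based.

(b) Let $G_t:T\to SU(n)$ be a path of admissible maps with $G_0=I$. Then $G_1$ is a uniform limit of elements of $SU_n(R)$. If all $G_t$ are based, these elements can be taken based.
\end{lem}

\begin{proof}
(a) The derivatives of such curves form a real vector space, stable under conjugation by $U_n(R)$. It contains $E_{ij}-E_{ji}$. Conjugating by diagonal monomial matrices, we obtain $pE_{ij}-p^*E_{ji}$ for all $p\in R$. When $p^*=-p$, a constant rotation turns this into $p(E_{ii}-E_{jj})$. These matrices span $\mathfrak g$. If $Y$ vanishes on the faces, applying (2.1) to the curve does not change $C'(0)$.

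(b) Subdividing the path, we write $G_1$ as a product of exponentials of admissible maps $T\to\mathfrak{su}(n)$. The Fej\'er means of these maps lie in $\mathfrak g$. In the based case we make the means vanish on the faces by the replacements $Y\mapsto Y-Y|_{z_j=1}$. Finally, $\exp Y$ is the uniform limit of $C(1/N)^N$.
\end{proof}

Now take $\ff=\cc$. Let $\G_r$ be the simplicial group of based elements of $GL_r(R[\Delta^\bullet])$, and let $\G=\bigcup_r\G_r$. Let $\Q_r$ be the simplicial set of pairs $(p,q)$ of columns of length $r$ over $R[\Delta^\bullet]$ such that $q^*p=1$, and $p=q=e_0$ on every face.

\begin{lem}
Let $r\geq3$. Then $\Q_r$ is $(r-2)$-connected, $\G$ is $(d-2)$-connected, and $\G_r$ is $(\min(r,d)-2)$-connected.
\end{lem}

\begin{proof}
Let a superscript $(i)$ mean that the conditions are imposed on the first $i$ faces only. The group $\G_r^{(i)}$ acts on $\Q_r^{(i)}$ by $(p,q)\mapsto(Ap,(A^*)^{-1}q)$. The action is transitive by Theorem 2.1(a) and (2.1). So $\Q_r^{(i)}=\G_r^{(i)}/\G_{r-1}^{(i)}$ is a Kan complex. Setting $z_{i+1}=1$ is a split surjection of simplicial groups. It therefore gives split Kan fibrations with total spaces $\G_r^{(i)}$, $\Q_r^{(i)}$ and fibres $\G_r^{(i+1)}$, $\Q_r^{(i+1)}$. Hence $\pi_j\Q_r$ injects into $\pi_j\Q_r^{(0)}$, and Theorem 2.1(c) gives $\pi_j\G=K_{j+1-d}(\cc)$. The latter is zero for $j\leq d-2$.

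A map $\partial\Delta^{j+1}\to\Q_r^{(0)}$ is a pair $(p,q)$ over the Laurent extension of the $j$-dimensional ring $\cc[\Delta^{j+1}]/(s_0\cdots s_{j+1})$. Let $j\leq r-2$. Elementary matrices lift, so by Theorem 2.1(b) the column $p$ lifts to a unimodular column $\tilde p$ over $R[\Delta^{j+1}]$. Choose $q_0$ with $q_0^*\tilde p=1$, and any lift $q_1$ of $q$. Then $(\tilde p,\ q_1+q_0(1-\tilde p^*q_1))$ extends the given map. Thus $\pi_j\Q_r^{(0)}=0$.

The last statement follows because $\G_{s+1}/\G_s=\Q_{s+1}$ is $(r-1)$-connected for all $s\geq r$.
\end{proof}

\section{A family of unit vectors}

In this section and the next we treat two cases together:
\begin{align*}
\text{(I)}&\quad \ff=\cc,\quad n\geq4,\quad \delta=1,\quad k=2;\\
\text{(II)}&\quad \ff=\rr,\quad n\geq6\text{ even},\quad \delta=2,\quad k=4.
\end{align*}
Put $m=n-1$, $d=2m$ and $z=z_d$. Let $R'$ and $T'$ be the ring and the torus in the other $2m-1$ variables. Let $e$ be the first basis vector of $\cc^m$, so that $e_1=(0,e)$.

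\begin{lem}
There is a unit vector $w=(a,h)$, with $a\in R'$ and $h\in (R')^m$, such that
\begin{enumerate}
\item $w=e_1$ on every face;
\item $h$ has no zero on $T'$, and $h/|h|:T'\to S^{2m-1}$ has degree $\delta$;
\item the entries of $h$ and $h^*$ together generate the unit ideal.
\end{enumerate}
\end{lem}

\begin{proof}
Collapsing the complement of a small ball gives a map $c:T'\to S^{2m-1}$ of degree one that equals $e$ on the faces. In case (II) we take the ball disjoint from its conjugate, and redefine $c$ on the conjugate ball by $c(\bar z)=\overline{c(z)}$. As $m$ is odd, conjugation reverses the orientations of both $T'$ and $S^{2m-1}$, so the degree becomes $2$. Regard $c$ as a vector orthogonal to $e_0$. The maps
\[\exp\big(t(ce_0^*-e_0c^*)\big)\exp\big(-t(e_1e_0^*-e_0e_1^*)\big),\qquad 0\leq t\leq\pi/2,\]
are based and admissible, and the last one takes $e_1$ to $c$. So Lemma 2.2(b) gives $w$ satisfying (1) and (2).

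We perturb $w$ to get (3). Let $O\subset(\cc^\times)^{2m-1}$ be the complement of the faces and of the point $(-1,\dots,-1)$, and put $\pi=\prod_{j<d}(z_j-1)$. Take the matrices $pE_{ij}-p^*E_{ji}$ with $p=\pi$ or $p=\pi z_l$, and finitely many of their conjugates by constant rotations. At each $\zeta\in O$ their values span $\mathfrak{sl}_n(\cc)$, because $\zeta\neq\zeta^{-1}$ and $\pi$ vanishes at neither point. Multiply the corresponding based curves of Lemma 2.2(a), with independent parameters, and allow the parameters to be complex. For each $\zeta\in O$, the value at $\zeta$ is a map into $SL_n(\cc)$ that is submersive outside a proper subvariety. Let $C(\theta)$ be the product of $2m$ independent copies of this family. Then $\theta\mapsto C(\theta)(\zeta)$ is submersive outside a subvariety of codimension at least $2m$.

Call $(\zeta,\theta)$ bad if $C(\theta)(\zeta)$ conjugates the rank one idempotent $(ww^*)(\zeta)$ to $e_0e_0^*$. This is a condition of codimension $2m$ in $SL_n(\cc)$. So the bad pairs have codimension at least $2m>\dim O$, and there are arbitrarily small real $\theta$ that occur in no bad pair. Replace $w$ by $C(\theta)w$. Then (1) and (2) persist, and $h$, $h^*$ have no common zero in $O$. Outside $O$ we have $h\neq0$ by (1) and (2). The Nullstellensatz gives (3).
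\end{proof}

The next lemma applies to both $R$ and $R'$. For a unit vector $w$ write $s_w=I-2ww^*$.

\begin{lem}
Let $w=(a,h)\in R^n$ be a unit vector. Let $J$ be an ideal containing the entries of $h$, such that the row $h^*$ is unimodular modulo $J$. If a normal subgroup $\Gamma$ of $U_n(R)$ contains $(s_{e_0}s_w)^2$, then its image in $GL_n(R/J)$ contains all elementary matrices.
\end{lem}

\begin{proof}
Modulo $J$ we have $aa^*=1$ and
\[(s_{e_0}s_w)^2=\begin{pmatrix}1&4ah^*\\0&I\end{pmatrix}.\]
Consider the rows $\xi$ for which $\left(\begin{smallmatrix}1&\xi\\0&I\end{smallmatrix}\right)$ lies in the image of $\Gamma$. They form an additive group, stable under right multiplication by $U_m(R)$.

Now $U_m(R)$ generates $M_m(R)$ additively. Indeed, let $D=\mathrm{diag}(1,-1,\dots,-1)$, and let $P$ be a rotation with corner entry $c\in[-1,1]$. Then $(I+D)P(I+D)$ has corner entry $4c$ and no other nonzero entry. We may multiply it by permutation matrices, monomials and scalars of modulus one.

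So our rows form a right $M_m(R)$-module containing a unimodular row, and hence every row occurs. Conjugation by permutation matrices finishes the proof.
\end{proof}

From now on $h$ is the column of Lemma 3.1.

\begin{lem}
There is $y\in(R')^m$, equal to $e$ on every face of $T'$, such that $f=y^*h$ satisfies $f+f^*=2$. It can be chosen so that, for each $l\geq1$, every elementary matrix over $R/(f^l)$ is the reduction of an element of $U_n(R)$.
\end{lem}

\begin{proof}
Let $J\subset R'$ be generated by the entries of $h$. The matrix $(s_{e_0}s_w)^2$ is based, so Lemma 3.2 gives a based $U\in U_n(R')$ with $U\equiv I-E_{01}$ modulo $J$. Choose a constant unitary matrix $N=-N^*$ over $\ff$ whose upper left $2\times2$ block is $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. In case (II) this is possible because $n$ is even.

Write the first column of $UNU^*$ as $(x,g)$, with $x\in R'$. Then $x^*=-x$, $g^*g=1+x^2$, and $x$ vanishes on the faces. Since $U^*=U^{-1}$, we also have $x\equiv-1$ modulo $J$. Put $f=1+x$. The element $f-e^*h$ lies in $J\cap(\pi)$, which equals $\pi J$ because $e^*h\equiv1$ modulo $\pi$. This gives $y$.

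For small $\epsilon>0$, the even real polynomial $1-\epsilon^2(1-t^2)^l(1+t^2)$ is positive on the imaginary axis. So it equals $P(t)P(-t)$ for a real polynomial $P$. As $ff^*=1-x^2$, the column $(P(x),\ \epsilon f^lg)$ is a unit vector. (This way of completing a polynomial is familiar from quantum signal processing [LC].) Modulo $f$ we have $f^*=g^*g=2$. Hence Lemma 3.2 applies with the ideal $(f^l)$ and $\Gamma=U_n(R)$.
\end{proof}

The matrix $hy^*/f$ is idempotent, so
\begin{equation*}
b=I+(z-1)\frac{hy^*}{f}\tag{3.1}
\end{equation*}
is invertible over $R_f=R[1/f]$. Let $S=R[1/(ff^*)]$. Since $f+f^*=2$, we have $R_f\cap R_{f^*}=R$.

\begin{prop}
There is $u\in U_n(S)$ such that $(1\oplus b)u\in GL_n(R_{f^*})$. For any such $u$, the column $v=u^*e_0$ is a unit vector in $R^n$.
\end{prop}

\begin{proof}
Give $GL_n(S)$ the group topology in which the congruence subgroups of $GL_n(R_{f^*})$ modulo the powers of $f$ are a basis of neighborhoods of $I$. The closure of $U_n(S)$ is a subgroup. Since $R_{f^*}/(f^l)=R/(f^l)$, Lemma 3.3 shows that this closure contains the elementary matrices over $R_{f^*}$. Conjugating by diagonal matrices whose entries are powers of the unitary element $f^*/f$, we obtain all elementary matrices over $S$. With $\xi=(z-1)h/f$, we have the Whitehead-type identity
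\[\begin{pmatrix}1&0\\\xi&I\end{pmatrix}\begin{pmatrix}1&0\\0&b\end{pmatrix}\begin{pmatrix}1&-y^*\\0&I\end{pmatrix}
=\begin{pmatrix}1&-y^*\\0&I\end{pmatrix}\begin{pmatrix}z&0\\0&I\end{pmatrix}\begin{pmatrix}1&0\\\xi&I\end{pmatrix}.\]
So $(1\oplus b)^{-1}$ lies in the closure, and $u$ exists.

Put $B=(1\oplus b)u$. Then $v=u^{-1}e_0=B^{-1}e_0$ has entries in $R_{f^*}$, while $v=u^*e_0=B^*e_0$ has entries in $R_f$.
\end{proof}

\section{A topological obstruction}

We now show that the vector $v$ of Proposition 3.4 is not extendable. All polynomials in this section may have complex coefficients. The first step is to let $b$ and $b^*$ vary independently.

\begin{defn}
A datum is a quadruple $\phi=(h,y,h',y')$ of columns of length $m$ such that $f=y^*h$ and $f'=h'^*y'$ satisfy $f+f'=2$. Define $b$ by (3.1), and put
\[b'=I+(z^{-1}-1)\frac{y'h'^*}{f'}.\]
A frame for $\phi$ is a pair $(A,B)$ of invertible $n\times n$ matrices, defined after inverting $f$ and $f'$ respectively, such that
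\begin{equation*}
B=(1\oplus bb')A.\tag{4.1}
\end{equation*}
\end{defn}

The involution $\sigma(h,y,h',y')=(h',y',h,y)$ replaces $bb'$ by its adjoint. So it acts on frames by
\[\sigma(A,B)=\big((B^*)^{-1},(A^*)^{-1}\big).\]
Two fixed data are $\phi_0=(e,e,e,e)$ and the datum $\phi_1=(h,y,h,y)$ of Section 3. When $\phi=\phi_0$ or $z=1$, we have $bb'=I$, and $(I,I)$ is a frame.

A frame determines two columns without denominators,
\[p=A^{-1}e_0=B^{-1}e_0,\qquad q=A^*e_0=B^*e_0.\]
They satisfy $q^*p=1$, and $\sigma$ interchanges them. On the exterior algebra of $\cc^n$, let $c(p,q)$ be exterior multiplication by $p$ plus contraction with $q^*$. Its square is $I$, and its adjoint is $c(q,p)$. To the frame we attach the matrix
\[\alpha=c(e_0,e_0)\,c(p,q)\big|_{\Lambda^{\mathrm{even}}}.\]
This assignment is equivariant if $\sigma$ acts on invertible matrices by $G\mapsto(G^*)^{-1}$.

Let $Z$ be the manifold of data with entries in $\cc$. Formula (4.1) glues a principal $GL_n(\cc)$-bundle $X\to Z\times S^1$, on which $\sigma$ acts and $\alpha$ is continuous. Let $\Sigma=\rr^{k+1}\cup\{\infty\}$, with $\sigma$ acting as $-1$. Let $C\subset T\times\Sigma$ be the set where some $z_j$ is $1$ or the second coordinate is $\infty$. Then
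\[W=\big((T\times\Sigma)/C\big)/\sigma\ \simeq\ S^{2m+1}\wedge\rp^k.\]
By Bott periodicity and [At],
\begin{equation*}
K^{-1}(W)\cong\widetilde K(\rp^k)=\zz/2^{k/2}.\tag{4.2}
\end{equation*}
The last group is generated by $L-1$, where $L$ is the complexified tautological line bundle. Consider an equivariant map $G:T\times\Sigma\to GL_N(\cc)$ equal to $I$ on $C$. The unitary factor of its polar decomposition is $\sigma$-invariant, and so defines a class $[G]\in K^{-1}(W)$. This class is unchanged by equivariant homotopies relative to $C$.

\begin{lem}
Suppose $v$ is extendable. Then there is an equivariant map $F:T\times\Sigma\to X$ with the following properties.
\begin{enumerate}
\item It covers $(\Phi,z)$, where $\Phi:T'\times\Sigma\to Z$ equals $\phi_0$ on the faces and at $\infty$, and equals $\phi_1$ at $0$.
\item Its frame is $(I,I)$ on $C$.
\item $[\alpha\circ F]=0$.
\end{enumerate}
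\end{lem}

\begin{proof}
Let $\Z$ be the simplicial set of data over $R'[\Delta^\bullet]$ equal to $\phi_0$ on the faces. The equation $f+f'=2$ reads $(y,h')^*(h,y')=2$. So $\Z$ is isomorphic to $\Q_{2m}$ for the ring $R'$, and it is $k$-connected by Lemma 2.3.

Let $\X$ be the simplicial set of triples $(\phi,A,B)$, where $\phi\in\Z$ and $(A,B)$ is a frame over the localizations of $R[\Delta^\bullet]$, equal to $(I,I)$ on all $d$ faces. Every $\phi$ has such a frame. Indeed, the projective module glued by (4.1) is free, so some frame exists. On a face $A=B$, so the restriction has no denominators, and we may apply (2.1) to $A$ and $B$ together. Two such frames differ by right multiplication by a unique element of $\G_n$. Thus $\X\to\Z$ is a principal $\G_n$-fibration. As $d\geq n\geq k+2$, Lemma 2.3 shows that $\X$ is $k$-connected.

Suppose $v=Ve_0$ with $V\in U_n(R)$. The unitary matrix $uV$ fixes $e_0$, so
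\[B_1=(1\oplus b)uV\in 1\oplus GL_m(R_{f^*}).\]
With $A_1=(B_1^*)^{-1}$ we get a $\sigma$-fixed frame for $\phi_1$. On a face $A_1=B_1$, so the restriction is unitary and of the same block form. After applying (2.1) we therefore have a fixed vertex $x_1\in\X$ with $p=q=e_0$. Another such vertex is $x_0=(\phi_0,I,I)$.

The sphere $\Sigma$ is obtained from its two fixed points by attaching pairs of cells of dimensions $1,\dots,k+1$, interchanged by $\sigma$. Hence there is an equivariant map $\Sigma\to|\X|$ with $\infty\mapsto x_0$ and $0\mapsto x_1$. Evaluating polynomials at real $s_i$ and at points of $T$ gives $F$ satisfying (1) and (2).

The composite $\Sigma\to|\X|\to|\G|$ defined by $\alpha$ is equivariant, and it sends both fixed points to $I$. Since $d-2\geq k+1$, the space $|\G|$ is $(k+1)$-connected. So this composite is equivariantly null-homotopic relative to the fixed points. Evaluating the homotopy gives (3).
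\end{proof}

We next compute $[\alpha\circ F]$ from (1) and (2) alone. Consider the sphere
\[Z_0=\{y=h,\ y'=h'\}=\{(h,h'):\ |h|^2+|h'|^2=2\}\subset Z.\]
It is an equivariant deformation retract of $Z$. To see this, write $(h,y')=\xi+\eta$ and $(y,h')=\xi-\eta$. The equations of $Z$ become $|\xi|^2-|\eta|^2=2$ and $\mathrm{Im}\,\xi^*\eta=0$, and we may shrink $\eta$ while rescaling $\xi$. Stereographic projection from $\phi_0$ identifies $Z_0$ with the one-point compactification of $\rr^{2m-1}\oplus\cc^m$, where $\sigma$ acts as $-1$ on $\cc^m$. Choosing $\cc e\subset\rr^3\subset\rr^{k+1}\subset\cc^m$, we get an equivariant inclusion
\[\iota:S^{2m-1}\wedge\Sigma\longrightarrow Z_0.\]

The bundle $X$ has an explicit section over $Z_0\times S^1$. For $x$ in the unit ball $D\subset\cc^m$, put
\[\hat x=\big(\sqrt{1-|x|^2},\ x\big),\qquad r(x,z)=I+(z-1)\hat x\hat x^*\in U(n).\]
Define
\begin{equation*}
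A=r(h',z)r(e,z)^{-1}\ \text{ if }|h'|\leq1,\qquad B=r(h,z)r(e,z)^{-1}\ \text{ if }|h|\leq1.\tag{4.3}
\end{equation*}
When $|h|=|h'|=1$, we have $1\oplus bb'=r(h,z)r(h',z)^{-1}$, so (4.1) holds. The section is equivariant, and it equals $(I,I)$ when $\phi=\phi_0$ or $z=1$. Its two columns $p$ and $q$ coincide, and we denote them by $\nu:Z_0\times S^1\to S^{2n-1}$.

\begin{lem}
The class of $\alpha(\nu,\nu)$, restricted along $\iota$, generates $K^{-1}(W)$.
\end{lem}

\begin{proof}
Let $\mu:Z_0\to D/\partial D=S^{2m}$ send $(h,h')$ to the shorter of the two vectors. The map $(x,z)\mapsto r(x,z)^{-1}e_0$ is a homeomorphism $S^{2m}\wedge S^1\to S^{2n-1}$, because exactly one complex reflection takes $e_0$ to any other given unit vector. The factor $r(e,z)$ in (4.3) only multiplies the first coordinate of $x$ by $z$. So, up to homeomorphism, $\nu$ is the suspension of $\mu$. Moreover $p\mapsto\alpha(p,p)$ is the Bott generator of $K^{-1}(S^{2n-1})$. It is therefore enough to show that the induced map
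\[\bar\mu:S^{2m}\wedge\rp^k\longrightarrow S^{2m}\]
is onto in reduced $K$-theory. By (4.2), it suffices to show that it is nonzero on $S^{2m}\wedge\rp^2$.

We claim that on the bottom cell $\bar\mu$ is the suspended Hopf map, as for the map of Kahn and Priddy [KP]. That cell is the quotient by $\sigma$ of the sphere where $h_j=h'_j$ for $j\geq2$. It has coordinates
\[(h_1+h_1',\ h_1h_1',\ h_2,\dots,h_m).\]
The point $0$ is a regular value of $\bar\mu$, and its preimage is the circle $h'=0$, framed by the coordinates of $h'$. This circle lies in the $3$-sphere $h_2=\dots=h_m=0$, where it is the zero set of the second coordinate. Along the nearby fibre $h_1'=\epsilon$, the second coordinate $\epsilon h_1$ winds once. So the two fibres have linking number $\pm1$. The rest of the framing is the standard normal framing of the $3$-sphere, which proves the claim.

Suppose the generator of $\widetilde K(S^{2m})$ pulled back to zero on $S^{2m}\wedge\rp^2$. It would then extend over the mapping cone, which has no rational cohomology in degree $2m+2$. By restriction, it would extend over the cone of the suspended Hopf map with $ch_{m+1}=0$. This is impossible, since the complex $e$-invariant of that map is $1/2$ (Adams [Ad]).
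\end{proof}

\begin{lem}
For every map $G:W\to U(n)$, we have $\sum_j(-1)^j[\Lambda^jG]=0$ in $K^{-1}(W)$.
\end{lem}

\begin{proof}
Let $E$ be the bundle of rank $n$ on $S^1\wedge W\simeq S^{2n}\wedge\rp^k$ with clutching function $G$. Up to sign, the sum is
\[\gamma^n(E-n)=\sum_{j=1}^n\binom{n-1}{j-1}\lambda^j(E-n).\]
On a suspension the operations $\lambda^j$ are additive. If $\beta$ generates $\widetilde K(S^{2n})$, then
\[\lambda^j\big(\beta(L-1)\big)=(-1)^{j-1}j^{n-1}\beta(L^j-1).\]
Indeed, for the universal line bundle there is no torsion, and the formula follows from $\psi^j=(-1)^{j-1}j\lambda^j$. Since $L^2=1$, the operation $\gamma^n$ is multiplication by
\[\sum_{j\ \mathrm{odd}}\binom{n-1}{j-1}j^{n-1}.\]
Modulo $2$ this is $2^{n-2}$, which settles case (I). In case (II) we have $j^{n-1}\equiv j$ modulo $4$ for odd $j$. The sum is then congruent to $2^{n-2}+(n-1)2^{n-3}$, which is divisible by $4$.
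\end{proof}

The three lemmas give our main result.

\begin{thm}
Let $n\geq4$ and $d\geq2n-2$. There is a unit vector of $n$ Laurent polynomials in $d$ variables that is not extendable. If $n\geq6$ is even, it can be chosen with real coefficients.
\end{thm}

\begin{proof}
Extra variables can be set equal to $1$, so we may take $d=2n-2$. Suppose the vector $v$ of Proposition 3.4 is extendable, and take $F$ and $\Phi$ from Lemma 4.2.

Collapsing the faces of $T'$, we regard $\Phi$ as a pointed equivariant map $S^{2m-1}\wedge\Sigma\to Z$, and we deform it into $Z_0$. On the fixed spheres it is $(h+y)/|h+y|$. This has degree $\delta$, because $\mathrm{Re}\,(h+y)^*h>0$. The free cells of $S^{2m-1}\wedge\Sigma$ have dimension at most $2m+k\leq4m-2$, and $Z_0$ is $(4m-2)$-connected. So $\Phi$ is homotopic, through pointed equivariant maps, to $\iota\circ(\chi\wedge\mathrm{id})$, where $\chi$ is a self-map of $S^{2m-1}$ of degree $\delta$.

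The projection $X\to Z\times S^1$ is a fibre bundle, and on the fixed sets it is a principal $U(n)$-bundle. Hence the homotopy lifts equivariantly, cell by cell, with the frame kept equal to $(I,I)$ on $C$. At its end, $F$ is the section (4.3) multiplied on the right by an equivariant map $G:T\times\Sigma\to GL_n(\cc)$ equal to $I$ on $C$. By polar decomposition we may assume that $G$ is unitary, and so defined on $W$. Then $p=q=G^{-1}\nu$, and on $\Lambda^{\mathrm{even}}$
\[c(p,p)=(\Lambda^{\mathrm{odd}}G)^{-1}\,c(\nu,\nu)\,\Lambda^{\mathrm{even}}G.\]
By Lemma 4.4 the outer factors cancel in $K^{-1}(W)$. By Lemma 4.3, $[\alpha\circ F]$ is therefore $\delta$ times a generator of $\zz/2^{k/2}$. This is nonzero in both cases (I) and (II), which contradicts Lemma 4.2(3).
\end{proof}

\begin{corr}
Let $1\leq l\leq n-3$ and $d\geq2(n-l)$. There is an $n\times l$ Laurent polynomial matrix $V$ with $V^*V=I$ that has no square unitary polynomial extension.
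\end{corr}

\begin{proof}
Take $V=v\oplus I_{l-1}$, where $v$ is a non-extendable unit vector of length $n-l+1$.
\end{proof}

\section{A scaling function without compactly supported wavelets}

Not every unit vector comes from a scaling function, so one more step is needed for wavelets. Let $M$ be a dilation, that is, a $d\times d$ integer matrix whose eigenvalues have modulus greater than $1$. Put $n=|\det M|$ and $N=M^T$. Choose representatives $k_0=0,k_1,\dots,k_{n-1}$ of $\zz^d/M\zz^d$. The polyphase formula
\begin{equation*}
H(\xi)=n^{-1/2}\sum_{j=0}^{n-1}e^{-2\pi ik_j\cdot\xi}\,v_j(e^{-2\pi iN\xi})\tag{5.1}
\end{equation*}
matches the continuous maps $v:T\to S^{2n-1}$ with the continuous $\zz^d$-periodic functions satisfying $\sum_\gamma|H(\xi+\gamma)|^2=1$. Here $\gamma$ runs over $N^{-1}\zz^d/\zz^d$.

We use Cohen's criterion ([Co]; see [Bo] for general dilations). Suppose such an $H$ is a trigonometric polynomial, $H(0)=1$, and $H$ has no zero on the compact set
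\[E=\bigcup_{j\geq1}N^{-j}[-\tfrac12,\tfrac12]^d.\]
Then $\hat\varphi(\xi)=\prod_{j\geq1}H(N^{-j}\xi)$ defines a compactly supported orthonormal scaling function of a multiresolution analysis $(V_j)$ of $L^2(\rr^d)$.

\begin{thm}
Let $M$ be any dilation with $n=|\det M|\geq4$ and $d\geq2n-2$. There is a compactly supported orthonormal scaling function $\varphi$ for $M$ such that $V_1\ominus V_0$ has no orthonormal basis formed by the integer translates of compactly supported functions. If $n\geq6$ is even, $\varphi$ can be chosen real-valued.
\end{thm}

\begin{proof}
Let $\Omega=N^{-1}\zz^d\setminus\zz^d$. It is disjoint from $E$, since $N^{-j}\xi\in\Omega$ forces $\xi$ to be a nonzero integer vector. Let $\rho$ be the distance to $\Omega$, and put
\[H_t(\xi)=(\rho(\xi)+t)\Big(\sum_\gamma(\rho(\xi+\gamma)+t)^2\Big)^{-1/2},\qquad 0\leq t\leq\infty.\]
Then $H_0(0)=1$, $H_0$ has no zero on $E$, and $H_\infty=n^{-1/2}$. The functions $H_t$ are real and even. So the map $v^0$ that corresponds to $H_0$ is homotopic to $e_0$ through admissible maps.

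Take $v$ from Theorem 4.5, with coefficients in $\ff$. By Theorem 2.1(b), it is the first column of a product of elementary matrices. So $v$, too, is homotopic to $e_0$ through admissible maps into the sphere. Such homotopies are covered by paths of admissible maps into $SU(n)$. Indeed, for nearby unit vectors $p,p'\in\cc^n$, there is a unique small $Y\in\mathfrak{su}(n)$, orthogonal to the Lie algebra of the stabilizer of $p$, with $e^Yp=p'$.

By Lemma 2.2(b), there is thus $U\in U_n(R)$ with $Uv$ as close to $v^0$ as we please. After a small constant rotation, the two agree at $(1,\dots,1)$. The function $H$ attached to $Uv$ by (5.1) then satisfies Cohen's criterion. Let $\varphi$ be its scaling function, which is real-valued if $\ff=\rr$.

A compactly supported element of $V_1$ is a finite combination of the orthonormal functions $\sqrt n\,\varphi(Mx-l)$, $l\in\zz^d$. So its polyphase vector consists of Laurent polynomials. If the translates of such elements formed an orthonormal basis of $V_1\ominus V_0$, their polyphase vectors would complete $Uv$ to a unitary matrix. Multiplying by $U^*$ would then extend $v$, which is impossible.
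\end{proof}

\begin{exam}
Let $M$ be the companion matrix of $t^6-4$. Theorem 5.1 gives a four-channel multiresolution analysis of $L^2(\rr^6)$ with a compactly supported orthonormal scaling function and no compactly supported orthonormal wavelets. The companion matrix of $t^{10}-6$ gives a real-valued example with six channels on $\rr^{10}$.
\end{exam}

\end{document}
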